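\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ent}{\mathcal{B}}
\newcommand{\Bio}{\mathcal{B}_{\mathrm{I/O}}}
\newcommand{\Np}{\hat N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\est}{est}

\title{Cache-Oblivious Multiple Selection\\ with Fewer Comparisons and Shorter Caches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multiple selection asks for the elements of $q$ given ranks in an unsorted array of $N$ elements. Its complexity is governed by the entropy $\Ent=\sum_i\Delta_i\lg(N/\Delta_i)$ of the gaps $\Delta_i$ between the ranks. Brodal and Wild [SWAT 2024] solved it deterministically and cache-obliviously with $O(\Ent+N)$ comparisons and an optimal number of I/Os, provided the memory size $M$ and the block size $B$ satisfy $M/B\ge B^\eps$. We keep the optimal I/O bound, reduce the comparisons to $(1+\delta)\Ent+O(N)$ for any constant $\delta>0$, and weaken the assumption to $M/B\ge\min\{B,2^{\Ent/N}\}^\eps$.

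Both improvements are best possible. The assumption is necessary up to the value of $\eps$. A deterministic algorithm with $(1+\delta)\Ent$ comparisons needs $\Omega(N/(\delta B))$ I/Os on some instances, even if it knows $M$ and $B$, and our algorithm attains this trade-off. Finally, if the queries arrive online, no cache-oblivious algorithm matches the offline I/O bound, and the worst-case loss is a factor $\Theta(\lg\lg M)$. This answers two questions of Brodal and Wild.
\end{abstract}

\section{Introduction}

We give a deterministic cache-oblivious algorithm for multiple selection that needs fewer comparisons than the previous I/O-optimal ones and is optimal on more caches. We also prove matching lower bounds.

The input is an unsorted array $S$ of $N$ elements and a list $R$ of query ranks $r_1<\dots<r_q$. The output is the list of the elements with these ranks. Put $r_0=0$ and $r_{q+1}=N$. The ranks $r_{i-1}+1,\dots,r_i$ form the $i$th \emph{gap}, of size $\Delta_i=r_i-r_{i-1}$. The \emph{entropy} and the \emph{entropy per element} are\footnote{Here $\lg$ is the binary logarithm, and an empty gap contributes $0$. The convention $r_{q+1}=N+1$ of \cite{BW24} changes $\Ent$ by $O(\lg N)$.}
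\[
 \Ent=\sum_{i=1}^{q+1}\Delta_i\lg\frac N{\Delta_i}
 \qquad\text{and}\qquad h=\frac{\Ent}{N}.
\]
Thus $h\le1$ for single selection and $h=\lg N$ for sorting.

Ideally, one deterministic algorithm would use $\Ent+O(N)$ comparisons, be I/O-optimal on every cache, and accept its queries online. We show that each of the three wishes (leading constant~$1$, every cache, online queries) is by itself incompatible with cache-oblivious I/O-optimality, and we determine how far each must be relaxed.

\subsection{Model of computation and previous work}

In the external-memory model \cite{AV88}, an I/O moves a block of $B$ consecutive cells between an unbounded memory and a cache of $M$ cells. We call this the cache $(M,B)$ and write $m=M/B$ for its number of blocks. A \emph{cache-oblivious} algorithm \cite{FLPR12} does not know $M$ and $B$ and is analyzed under optimal paging. A cache is \emph{tall} if $m\ge B^\eps$ for a fixed $\eps>0$. We assume $N\ge B$ and, as usual, that $m$ is at least a sufficiently large constant. Only comparisons between input elements are counted as comparisons. The \emph{I/O entropy} is $\Bio=\Ent/(B\lg m)$.

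\begin{table}[t]
\caption{Algorithms for multiple selection. CO means cache-oblivious, $\mathbb E$ expected, and wc deterministic worst case. The constants $\eps,\delta>0$ are arbitrary.}
\label{tab}
\centering\smallskip
\resizebox{\linewidth}{!}{%
\begin{tabular}{lcccl}
\hline
\textbf{Reference}&&\textbf{Comparisons}&\textbf{I/Os}&\textbf{Comments}\\\hline
Dobkin \& Munro \cite{DM81}&wc&$3\Ent+O(N)$&$O((\Ent+N)/B)$&CO\\
Kaligosi et al.\ \cite{KMMS05}&wc&$\Ent+o(\Ent)+O(N)$&$O((\Ent+N)/B)$&CO\\
Hu et al.\ \cite{HTYZ14}&wc&$O(\Ent+N)$&$O(\Bio+N/B)$&knows $M,B$\\
Brodal \& Wild \cite{BW23}&$\mathbb E$&$O(\Ent+N)$&$O(\Bio+N/B)$&CO, $m\ge B^\eps$\\
Brodal \& Wild \cite{BW24}&wc&$O(\Ent+N)$&$O(\Bio+N/B)$&CO, $m\ge B^\eps$\\
Theorem~\ref{thm:main}&wc&$(1+\delta)\Ent+O(N)$&$O(\Bio+N/B)$&CO, $m\ge\min\{B,2^h\}^\eps$\\
Theorem~\ref{thm:online}&wc&$(1+\delta)\Ent+O(N)$&$O(\Bio+\frac NB\lg(2+h)+q)$&the same, and online\\\hline
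\end{tabular}}
\end{table}

Chambers \cite{Cha71} introduced the scheme of partitioning recursively and dropping the parts that contain no query. Dobkin and Munro \cite{DM81} proved that $\Ent-O(N)$ comparisons are necessary and that $O(\Ent+N)$ suffice. Kaligosi, Mehlhorn, Munro and Sanders \cite{KMMS05} obtained $\Ent+O(N)$ comparisons in expectation and $\Ent+o(\Ent)+O(N)$ deterministically. None of these algorithms is I/O-optimal.

When $M$ and $B$ are known, $O(\Bio+N/B)$ I/Os suffice on every cache (Hu et al.\ \cite{HTYZ14}; see \cite[Table~1]{BW24}). This bound is optimal on tall caches \cite{BGRS16,BW23}. Barbay et al.\ \cite{BGRS16} treat online queries. They give one algorithm with $\Ent+o(\Ent)+O(N)$ comparisons and a separate I/O-efficient one that uses $M$ and $B$. Brodal and Wild reached $O(\Bio+N/B)$ I/Os cache-obliviously on tall caches, first with randomization \cite{BW23} and then without \cite{BW24}. They asked which instances really need a tall cache, and whether online queries can be handled optimally. For sorting, Brodal and Fagerberg \cite{BF03} had shown that a tall cache is needed. Table~\ref{tab} compares the bounds.

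\subsection{Results}

Our main result strengthens \cite[Theorem~1]{BW24} in both its hypothesis and its conclusion.

\begin{theorem}\label{thm:main}
Fix $0<\eps\le1$. There is a deterministic cache-oblivious algorithm that, given any $0<\delta\le1$, solves multiple selection in $O(\Ent+N)$ time with
\[
 (1+\delta)\Ent+O\Bigl(N\lg\frac2\delta\Bigr)\ \text{comparisons}
 \qquad\text{and}\qquad
 O\Bigl(\Bio+\frac N{\delta B}\Bigr)\ \text{I/Os}
\]
on every cache that satisfies
\begin{equation}\label{eq:height}
 M/B\ \ge\ \min\{B,\,2^{h}\}^{\eps}.
\end{equation}
The hidden constants depend only on $\eps$.
\end{theorem}

For constant $\delta$ the I/O bound is optimal: either the cache is tall, or $m\ge2^{\eps h}$ and the bound is $O(N/B)$. Since $2^h\le q+1$, a cache of $(q+1)^\eps$ blocks always suffices, however large the blocks are.

The next theorem shows that \eqref{eq:height} is necessary. Let $\Ent_M=\sum_{i:\,\Delta_i<N/M}\Delta_i\lg\frac N{M\Delta_i}$.

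\begin{theorem}\label{thm:height}
For every $c\ge1$ there is a $\gamma>0$ with the following property. Fix $N$, $R$ and $M\ge2B$ with $\Ent_M\ge\Ent/2$. If a cache-oblivious algorithm for these queries obeys the I/O bound $c(\Bio+N/B)$ on both caches $(M,1)$ and $(M,B)$, then $M/B\ge\min\{B,2^h\}^\gamma$.
\end{theorem}

As $\Ent_M\ge\Ent-N\lg M$, the theorem applies to \emph{every} $R$ when $M\le2^{h/2}$. It also applies to every $M$ and every target entropy $H\ge1$: take $R=\{1,\dots,\lceil HN/\lg N\rceil\}$ with $N$ large, so that $\Ent$ and $\Ent_M$ are both $HN\pm o(N)$. In particular, \emph{a family of instances can be solved cache-obliviously with optimal I/Os on all caches if and only if $h$ is bounded on it}. (For bounded $h$, the algorithm of \cite{DM81} already uses $O(N/B)$ I/Os.)

The dependence on $\delta$ is necessary too.

\begin{theorem}\label{thm:tradeoff}
Let $0<\delta\le2^{-12}$ and $H\ge\frac1\delta\lg\frac1\delta$. For every cache $(M,B)$ there are $N$ and $R$ with $H/8\le h\le6H$ for which every deterministic algorithm with at most $(1+\delta)\Ent$ comparisons needs $\Omega(N/(\delta B))$ I/Os in the worst case, even if it knows $M$ and $B$.
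\end{theorem}

Theorem~\ref{thm:main} matches this once $h$ exceeds a constant times $\frac1\delta\lg\frac1\delta$. If $m=B\ge2^H$, then $\Bio=O(N/B)$. Letting $\delta\to0$ shows that no deterministic algorithm combines $\Ent+o(\Ent)+O(N)$ comparisons with optimal I/Os, even on tall caches of known size. A trade-off of a related kind, between passes and comparisons for single selection from a read-only stream, is due to Chan \cite{Chan10}.

In the online problem, each query must be answered before the next is revealed. There $q$, $\Ent$ and $h$ refer to the (distinct) queries so far.

\begin{theorem}\label{thm:online}
\textup{(a)} For all constants $0<\eps,\delta\le1$ there is a deterministic cache-oblivious online algorithm with $(1+\delta)\Ent+O(N)$ comparisons and, under \eqref{eq:height}, $O\bigl(\Bio+\frac NB\lg(2+h)+q\bigr)$ I/Os.

\textup{(b)} Let $N\ge4M$ be a power of two and let $1\le h<\lg N$ be an integer. Suppose an online algorithm, possibly randomized and aware of $M$ and $B$, answers any $q$ queries with $O(N(1+\lg q))$ expected comparisons. Then it needs $\Omega\bigl(\frac NB\lg(2+h)\bigr)$ expected I/Os on some sequence of $2^h$ queries of entropy $hN$.
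\end{theorem}

With $B=1$ and constant $M$, each I/O enables only $O(1)$ comparisons that were not made before. So part (b) applies to every cache-oblivious algorithm with $O(\Bio+N/B+q)$ I/Os on that cache. For $M=B^2=2^h$ and large $N$, such an algorithm exceeds this bound by a factor $\Omega(\lg\lg M)$. Part (a) never loses more, since $\lg(2+h)=O(\lg\lg M+h/\lg M)$.\footnote{The preprint \cite{GKS09} states an online cache-oblivious bound of $O(q+\frac NB\log_mq)$ I/Os. Its argument charges only $O(N/B)$ I/Os for a $\sqrt{N/B}$-way distribution step. Theorem~\ref{thm:online}(b) rules out the stated bound.}

Our algorithm follows Chambers' scheme with one fan-out $k=2^{\Theta(\delta h)}$ for the whole recursion, whereas \cite{BW24} chooses a fan-out for each subproblem. An average element then takes part in $O(1/\delta)$ partitioning steps and is refined only $O(\delta h)$ binary levels too far. A cache of $k^{O(1)}$ blocks can perform each step without being tall. To avoid losing a constant number of comparisons per element in every step, we keep the subproblems as collections of sorted runs, an idea of Kaligosi et al.\ \cite{KMMS05}. Pivots are found by repeatedly merging and thinning samples, as in Munro and Paterson \cite{MP80}. Theorem~\ref{thm:height} extends the comparison of two block sizes in \cite{BF03} from sorting to arbitrary query ranks. Theorem~\ref{thm:tradeoff} uses an adversary that moves prematurely compared elements into large gaps.

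\section{Preliminaries}

We break ties by input position, so all elements are distinct. An element is stored together with $O(1)$ integers. For the upper bounds we fix $\eps$, put $d=1+\lceil4/\eps\rceil$, and assume $m\ge m_0$ for a sufficiently large constant $m_0=m_0(\eps)$. We use two known results.

\begin{lemma}[Blum et al.\ \cite{BFPRT73}; see {\cite[Section~2]{BW24}}]\label{lem:select}
An element of given rank among $n$ elements can be found deterministically and cache-obliviously with $O(n)$ time, space and comparisons and $O(1+n/B)$ I/Os.
\end{lemma}

\begin{lemma}[Brodal and Fagerberg \cite{BF02}, after Frigo et al.\ \cite{FLPR12}]\label{lem:funnel}
Let $k$ be a power of two. A $k$-merger is a perfect binary tree of binary mergers with buffers on its edges. It occupies $O(k^{(d+1)/2})$ consecutive cells and accesses its inputs and its output sequentially. It merges $k$ sorted runs of total length $t\ge k^d$ in $O(t\lg k)$ time with at most $t\lg k$ comparisons. If $m\ge c_dB^{2/(d-1)}$, for a constant $c_d$, it performs $O\bigl(t/k^{d-1}+\frac tB(1+\log_Mk)\bigr)$ I/Os.
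\end{lemma}

\begin{remark}[Sweeps]\label{rem:sweep}
All our subroutines use linear scratch space, allocated on a stack. Suppose one of them is applied, from left to right, to disjoint segments of an array of length $n$. A segment of length at most $B$ involves only $O(1)$ blocks, which lie at the current scan positions and at the top of the stack. All such segments together therefore cost $O(1+n/B)$ I/Os. Hence the additive $O(1)$ in the I/O bound of a subroutine is paid only once per sweep.
\end{remark}

Call a cache \emph{$k$-suitable} if $m\ge\min\{B^\eps,k^4\}$. It is then also $k'$-suitable for all $k'\le k$. The shape of the cache enters the analysis only through the following dichotomy.

\begin{lemma}\label{lem:cases}
A $k$-suitable cache satisfies one of the following:
\begin{enumerate}
\item[\textup{(A)}] $B\ge k^{d-1}$ and $m\ge\sqrt{m_0}\,k^2$;
\item[\textup{(B)}] $B<k^{d-1}$ and $m\ge\sqrt{m_0}\,B^{2/(d-1)}$.
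\end{enumerate}
\end{lemma}

\begin{proof}
Since $\eps\ge4/(d-1)$, we have $m\ge\min\{B^{1/(d-1)},k\}^4$. Take the geometric mean of this bound and $m\ge m_0$.
\end{proof}

In case (A), any $O(k)$ blocks fit in the cache, and $O(k^d)$ consecutive cells occupy $O(k)$ blocks. In case (B), the I/O bound of Lemma~\ref{lem:funnel} applies, and its first term is at most $t/B$.

\section{Deterministic multiple selection}\label{sec:alg}

We may assume $\delta\ge1/(1+h)$, since raising $\delta$ to this value adds at most $N$ to $(1+\delta)\Ent$. Let $\tau$ be the least power of two with $\tau\ge4/\delta$, and put
\[
 s=\max\Bigl\{1,\Bigl\lfloor\frac{\delta h}{2d+2}\Bigr\rfloor\Bigr\},\qquad k=2^s.
\]
We pad $S$ with large dummy elements to a length $\Np<2N$ that is a power of two. The symbols $\Ent$ and $h$ still refer to the original instance.

Cut the ranks $1,\dots,\Np$ into $2^j$ equal intervals, the \emph{intervals of level $j$}. An interval is \emph{active} if it contains a query rank. An interval $I$ of size $n$ is a \emph{piece} if $S[I]$ holds exactly the elements with ranks in $I$, arranged as $n/\tau^2$ sorted runs. The runs may have different lengths and may be empty. They are numbered from $0$ and stored in this order. Each element carries the number of its run, so empty runs take no space.

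Algorithm~\ref{alg} first makes the whole array a piece. It then splits active pieces into $k$ equal pieces until they are small enough to be sorted. (If $\Np\le\tau^2$, the first step sorts the input and we are done.)

\begin{algorithm}[ht]
\caption{Deterministic cache-oblivious multiple selection.}\label{alg}
\begin{algorithmic}[1]
\Procedure{RunSelect}{$S,R$}
 \State Sort each segment of $\tau^2$ elements by binary mergesort
 \State \Call{Solve}{$\{1,\dots,\Np\}$}
\EndProcedure
\Procedure{Solve}{$I$}\Comment{$I$ is an active piece}
 \If{$|I|<k^d\tau^2$}\Comment{finish $I$; it has fewer than $k^d$ runs}
  \State Sort $S[I]$ by $d$ calls of \Call{Merge}{$S[I],s$}
  \State Report $S[r]$ for all $r\in R\cap I$
 \Else
  \State $I_1,\dots,I_k\gets$ \Call{Split}{$I,k$}
  \For{each active $I_i$, from left to right}
   \State \Call{Solve}{$I_i$}
  \EndFor
 \EndIf
\EndProcedure
\end{algorithmic}
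\end{algorithm}

\paragraph{Merging.}
$\textsc{Merge}(A,s)$ merges each group of runs whose numbers differ only in the last $s$ bits, and drops these bits. A group may be too small for Lemma~\ref{lem:funnel}, so we merge it recursively. A \emph{task} consists of $g$ adjacent nonempty runs of total length $t$, and its \emph{height} is $s'=\lceil\lg g\rceil$. If $s'\le1$ or $t\ge2^{s'd}$, the task is \emph{direct}: we use a binary merge or a $2^{s'}$-merger and copy the result back. Otherwise we recursively merge every $2^{\lfloor s'/2\rfloor}$ consecutive runs, and then recursively merge the at most $2^{\lceil s'/2\rceil}$ results.

\paragraph{Distributing.}
\textsc{Distribute} takes an array of runs and a sorted list of fewer than $2k$ pivots. It partitions the array stably into the buckets $\{x:p<x\le p'\}$, where $p,p'$ are consecutive pivots or $\pm\infty$.

It first labels each element with its bucket, one run at a time. For this it merges the pivots with every $\tau$th element of the run. This places each pivot in a stretch of at most $\tau-1$ other elements. Each stretch that receives pivots is then merged with them. Bucket sizes are counted along the way, and the buckets are laid out consecutively in an output array.

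The elements are then moved in batches of $k^d$. A batch is sorted by the integer key (label, position), using $d$ calls of \textsc{Merge} on auxiliary runs of length one, and its parts are appended to their buckets. This phase compares no elements.

\paragraph{Splitting.}
Let $I$ be a piece of size $n\ge k^d\tau^2$. Put $\rho=n/(k\tau^2)$ and $u=\rho\tau$. Ranks now refer to the elements of $I$. We want to cut after the ranks $c_i=in/k=i\tau u$ for $1\le i<k$. $\textsc{Split}(I,k)$ has four steps.
\begin{enumerate}
\item Call $\textsc{Merge}(S[I],s)$. This leaves $\rho$ runs.
\item Copy every $\tau$th element of each run into a sample list, and set the \emph{weight} $w$ to $\tau$. While there is more than one list, merge the lists in groups of four (or the last two), keep the elements in even positions, and double $w$. Let $U$ be the final list.
\item Let $p_i^-=U[(c_i-2u)/w]$ and $p_i^+=U[c_i/w]$ for $1\le i<k$. Distribute a copy of $S[I]$ around these pivots. Using the bucket sizes and Lemma~\ref{lem:select}, select the element $p_i$ of rank $c_i$ from the bucket between $p_i^-$ and $p_i^+$.
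\item Distribute $S[I]$ around $p_1,\dots,p_{k-1}$, and copy the result back to $S[I]$.
\end{enumerate}

\section{Analysis}

We analyze the subroutines first and then sum over the recursion.

\begin{lemma}\label{lem:merge}
On $n$ elements, $\textsc{Merge}(A,s)$ takes $O(ns)$ time and at most $ns$ comparisons. On a $2^s$-suitable cache it performs $O\bigl(1+\frac nB(1+\frac s{\lg M})\bigr)$ I/Os.
\end{lemma}

\begin{proof}
The tasks that contain a given element form a binary tree. Its root has height at most $s$, and the children of a task of height $s'$ have heights at most $\lfloor s'/2\rfloor$ and $\lceil s'/2\rceil$. So the tree has $O(s)$ tasks, the heights of its leaves sum to at most $s$, and $O(s/x)$ of its tasks have height at least $x$. The leaves are the direct tasks. A direct task takes at most $ts'$ comparisons and $O(t(1+s'))$ time. Any other task only scans its elements. This gives the first two bounds.

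A direct task costs $O\bigl(1+\frac tB(1+\frac{s'}{\lg M})\bigr)$ I/Os. For $s'\le1$ it is a scan. Otherwise apply Lemma~\ref{lem:cases} with $2^{s'}$ in place of $k$. In case (B) we use Lemma~\ref{lem:funnel}. In case (A) we keep the merger and the current block of each run in the cache. An input block is then loaded at most twice: once at the start, and once when a run crosses its left boundary.

For a small constant $\alpha>0$, a task with $t\le\alpha M$ fits in the cache together with all its subtasks, and costs $O(1+t/B)$ I/Os in total. A larger task that is not direct has $2^{s'd}>\alpha M$, and hence height $\Omega(\lg M)$. Each element lies in $O(s/\lg M)$ tasks of this kind. It suffices to pay for these tasks, their children, and the root. By Remark~\ref{rem:sweep}, this costs $O\bigl(\frac1B(1+\frac s{\lg M})\bigr)$ per element.
\end{proof}

\begin{lemma}\label{lem:split}
$\textsc{Split}(I,k)$ turns a piece of size $n\ge k^d\tau^2$ into $k$ pieces of size $n/k$ in $O(ns)$ time, with at most $ns+O(n/\tau)$ comparisons. On a $k$-suitable cache it performs $O\bigl(1+\frac nB(1+\frac s{\lg M})\bigr)$ I/Os.
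\end{lemma}

\begin{proof}
\emph{Correctness.} During Step~2, let $\est(x)$ be $w$ times the number of sample elements that are at most $x$. Initially $0\le\rank(x)-\est(x)<\rho\tau=u$. Round $j=0,1,\dots$ produces at most $\rho/(2\cdot4^j)$ lists, and thinning one of them lowers $\est(x)$ by $0$ or $\tau2^j$. The round thus lowers $\est(x)$ by at most $u/2^{j+1}$. In the end,
\[
 0\le\rank(x)-\est(x)<2u\qquad\text{for all }x.
\]
There are at most $\lg\rho$ rounds, so $w$ divides $u$. Taking for $x$ the maximum gives $w|U|>n-2u$. As $\tau\ge4$, the positions used in Step~3 exist and increase. Since $\est(U[j])=jw$,
\[
 c_i-2u\le\rank(p_i^-)<c_i\le\rank(p_i^+)<c_i+2u.
\]
So the bucket between $p_i^-$ and $p_i^+$ contains $p_i$ and has fewer than $4u$ elements. Step~4 therefore produces buckets of exactly $n/k$ elements. By stability, each consists of $\rho=(n/k)/\tau^2$ sorted runs, and is a piece.

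\emph{Comparisons.} Step~1 takes at most $ns$. The sample has at most $n/\tau$ elements and at least halves in each round, so Step~2 takes at most $4n/\tau$. The selections involve fewer than $4uk=4n/\tau$ elements. A call of \textsc{Distribute} spends one comparison per $\tau$ elements, and at most $\tau$ for each pair of a pivot and a run. This is at most $n/\tau+2k\rho\tau=3n/\tau$.

\emph{Time and I/Os.} Step~1 is covered by Lemma~\ref{lem:merge}. Step~2 consists of scans of geometrically decreasing length, and the selections form a sweep. Labeling scans each run $O(1)$ times, and it scans the pivots and their counters $O(\rho)$ times. We have $k\rho\le n$, and the pivots stay in the cache if $k\le B$. So Step~2, the selections and the labeling take $O(n)$ time and $O(1+n/B)$ I/Os.

Moving the elements takes $O(ns)$ time. In case (B) of Lemma~\ref{lem:cases}, the batches are sorted within the bound of Lemma~\ref{lem:merge}, and appending a batch costs $O(k+k^d/B)=O(k^d/B)$ I/Os. In case (A), the batch, its scratch space, the write pointers and the current block of every bucket occupy $O(k)$ blocks. We keep them in the cache. Each output block is then loaded at most twice, and the cost is $O(1+n/B)$.
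\end{proof}

The next estimate is essentially the analysis of repeated halving by Dobkin and Munro \cite{DM81}.

\begin{lemma}\label{lem:active}
Let $a_j$ be the total size of the active intervals of level $j$. Then $a_0\ge a_1\ge\cdots$ and $\sum_ja_j\le\Ent+O(N)$.
\end{lemma}

\begin{proof}
An interval that contains an active interval is active, which gives monotonicity. An active interval that meets the $i$th gap contains $r_{i-1}$ or $r_i$. So a gap of size $\Delta$ in the padded instance contributes at most $\min\{\Delta,2\Np/2^j\}$ to $a_j$, and at most $\Delta(\lg(\Np/\Delta)+4)$ to the sum. The first $q$ gaps contribute at most $\Ent+5N$. The last gap, which holds the padding, contributes $O(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Correctness follows from Lemma~\ref{lem:split}. Let $V$ be the total size of all pieces that are split. These are active intervals of levels $0,s,2s,\dots$. For $i\ge1$ we have $sa_{is}\le a_{(i-1)s+1}+\dots+a_{is}$. Lemma~\ref{lem:active} therefore gives
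\[
 sV\le s\Np+\Ent+O(N).
\]
Since $s\ge\delta h/(4d+4)$, it follows that $V=O(N/\delta)$.

The initial runs cost at most $2\Np\lg\tau$ comparisons. The splits cost $sV+O(V/\tau)=sV+O(N)$. The finished pieces are disjoint and cost at most $ds\Np$. By the choice of $s$, the total is at most
\[
 \Ent+(2d+2)sN+O(N\lg\tau)\ \le\ (1+\delta)\Ent+O\Bigl(N\lg\frac2\delta\Bigr).
\]
We have $s(V+N)=O(\Ent+N)$ and $\tau=O(1+h)$, so the time is $O(\Ent+N)$.

Either $k=2$ and $k^4\le m_0$, or $k^4\le2^{\eps h}$. So a cache that satisfies \eqref{eq:height} is $k$-suitable. Splitting or finishing a piece of size $n\ge B$ costs $O\bigl(\frac nB(1+\frac s{\lg M})\bigr)$ I/Os. This covers scanning its at most $n$ queries. By Remark~\ref{rem:sweep}, it also covers all work on its children and their descendants if the children are smaller than $B$. Adding the initial runs, the number of I/Os is
\[
 O\Bigl(\frac NB\lg\tau+\frac{V+N}B+\frac{s(V+N)}{B\lg M}\Bigr)
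 =O\Bigl(\frac N{\delta B}+\Bio\Bigr).\qedhere
\]
\end{proof}

\section{Lower bounds}

We use the standard comparison model with atomic elements. An operation copies an element from one cell to another, compares two cells, or reports a cell. Its cells must be in the cache, which is initially empty. Everything else is free: the next operation may depend arbitrarily on $N$, the queries, and the outcomes of earlier comparisons. The algorithm is cache-oblivious if its operations do not depend on $M$ and $B$. An input is an assignment of the ranks $1,\dots,N$ to the elements.

The following observation is standard.

\begin{lemma}\label{lem:cert}
Once a correct algorithm has answered $R$, the outcomes of its comparisons determine the gap of every element. If $i\le q$ and $\Delta_i\ge2$, every element of the $i$th gap has been compared with another element of that gap.
\end{lemma}

\begin{proof}
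In the partial order generated by the comparisons, a reported element is comparable to all other elements, since otherwise its rank would differ between two linear extensions. This gives the first claim. Every other element of the $i$th gap is joined to the element of rank $r_i$ by an increasing chain of comparisons. This chain stays inside the gap.
\end{proof}

\subsection{The height of the cache}

The next lemma is an analogue, for multiple selection, of the inequality for sorting in \cite{BF03}. We prove it by encoding executions.

\begin{lemma}\label{lem:two}
Suppose a deterministic cache-oblivious algorithm for $R$ performs at most $t_1$ I/Os on the cache $(M,1)$ and at most $t_2$ on the cache $(M,B)$, where $m\ge2$. Then
\[
 \Ent_M-3N\ \le\ 24\,t_1\lg\bigl(e\,(1+m+Mt_2/t_1)\bigr).
\]
\end{lemma}

\begin{proof}
We may assume $\Ent_M>0$. Then $t_1\ge N>M$. Call a gap \emph{small} if its size is less than $N/M$, and let $N'$ be the total size of the small gaps. We consider the inputs in which the first $N'$ cells, the \emph{free} cells, hold the ranks of the small gaps in any order. The other input cells hold fixed ranks, and all further cells hold $-\infty$. By Lemma~\ref{lem:cert}, these inputs lead to at least $N'!/\prod_{\text{small}}\Delta_i!$ different executions.

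\emph{Epochs.} Cut an execution greedily into maximal \emph{epochs} that each visit at most $2M$ distinct cells. Every epoch but the last visits at least $2M-1$ cells, and so costs at least $M/2$ I/Os on the cache $(M,1)$. Hence there are at most $E=\lfloor2t_1/M\rfloor+1$ epochs, and at most $T=2ME\le6t_1$ pairs of an epoch and a cell it visits.

Suppose epoch $j$ touches $f_j$ blocks of size $B$. Number them $1,\dots,f_j$ by first access within the epoch. The epoch costs at least $f_j-m$ I/Os on the cache $(M,B)$, so $\sum_jf_j\le F:=t_2+Em$.

The \emph{order} of an epoch lists the cells it visits, sorted by their contents at its start, with ties broken by address. A visited cell has \emph{age} $0$ if no earlier epoch visited it. It has age $a\ge1$ if it was last visited in the $a$th most recent earlier epoch that touched its block. Over the whole execution, the ages of one cell sum to at most the number of epochs that touch its block.

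\emph{Encoding.} We record four lists.
\begin{enumerate}
\item The numbers $f_j$.
\item For each epoch and each of its blocks in turn, take the $B$-bit vector that marks the visited cells. Concatenate these vectors, and record the position of the first one and the distances between consecutive ones.
\item For each epoch, the block numbers of the cells in its order.
\item For each epoch, the ages of the cells in its order.
\end{enumerate}
Each list has at most $T$ entries. Their sums are at most $F$, $BF$, $2MF$ and $BF$, respectively. Padded with zeros, each list is thus one of at most $\binom{T+2MF}{T}\le(e(1+F/E))^T$ tuples. The first two lists have positive entries and determine the lengths of the other two. For each free cell we also record its position in the order of the first epoch that visits it. This has at most $(2M)^{N'}$ possibilities.

\emph{Decoding.} These data allow us to simulate the algorithm. By induction we know the orders of all earlier epochs, and we know which input element each cell holds. When the current epoch first touches a block, we learn the number of that block. Hence we know which of its cells the epoch will visit, and we know their ages. For each age $a$, lists 3 and 4 give the set of positions that the cells of age $a$ in this block occupy in the current order.

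If $a\ge1$, the contents of these cells all occurred in the order of one earlier epoch, so their relative order is known. If $a=0$, the positions of the free cells are recorded, and the other cells have known ranks. In both cases we obtain the position of each cell. A comparison concerns elements that, at the start of the epoch, were in cells that the epoch has visited by then. So its outcome is determined.

\emph{Counting.} We conclude that
\[
 4T\lg\bigl(e(1+F/E)\bigr)\ \ge\ N'\lg\frac{N'}{2eM}-\sum_{\text{small}}\Delta_i\lg\Delta_i
 \ =\ \Ent_M-N'\lg\frac{2eN}{N'}\ \ge\ \Ent_M-N\lg(2e).
\]
The claim follows from $T\le6t_1$ and $F/E\le m+Mt_2/t_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
Let $\mu=\min\{h,\lg M\}$. We show $m\ge2^{\gamma\mu}$. Since $m\ge2$, we may assume that $\mu$ exceeds a large constant depending on $c$. In particular $h\ge12$, so $\Ent_M-3N\ge hN/4$. Apply Lemma~\ref{lem:two} with
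\[
 t_1=cN\Bigl(1+\frac h{\lg M}\Bigr)\le\frac{2chN}\mu
 \qquad\text{and}\qquad
 t_2=\frac{cN}B\Bigl(1+\frac h{\lg m}\Bigr).
\]
Here $Mt_2/t_1\le m\min\{1+h,\lg M\}\le m(1+\mu)$. We obtain $\mu/(192c)\le\lg(em(3+\mu))$. For large $\mu$ this gives $\lg m\ge\mu/(200c)$.
\end{proof}

\begin{remark}[Randomization does not help]
Theorem~\ref{thm:height} also holds for the expected cost of Las Vegas algorithms. By Markov's inequality, some fixed choice of the random bits keeps both costs within four times their bounds on half of the inputs considered in Lemma~\ref{lem:two}. Restricting the count to these inputs loses one bit, which the term $3N$ absorbs.
\end{remark}

\subsection{Comparisons versus I/Os}

A comparison between two elements that are much closer in rank than the size of their gap reveals information that the output does not need. The next lemma quantifies this. It allows $R$ to be empty, in which case $\Ent=0$ and every decision tree qualifies.

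\begin{lemma}\label{lem:pairs}
Consider a decision tree of depth at most $C$ that answers $R$. Fix disjoint sets of ranks, called slots, each contained in a gap at least $K$ times its size. Let $\Pi$ be a set of inputs on each of which at least $2W$ elements are compared with another element of their own slot. Then
\[
 |\Pi|\ \le\ 2^{C-\Ent}\binom CW K^{-W}N^N .
\]
\end{lemma}

\begin{proof}
For an input in $\Pi$, the comparisons within slots contain a forest with $W$ edges. There are at most $2^C\binom CW$ choices for the leaf of the decision tree and this forest. Fix one, root the trees of the forest, and assign ranks to the elements, parents before children. The leaf determines the gaps, so an element of the $i$th gap has at most $\Delta_i$ possible ranks. Each of the $W$ elements with a parent has at most $\Delta_i/K$. Finally, $\prod_i\Delta_i^{\Delta_i}=2^{-\Ent}N^N$.
\end{proof}

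The hard instance has gaps on $\Theta(1/\delta)$ widely separated scales. An algorithm that treats the scales one at a time reads most elements $\Omega(1/\delta)$ times. If it works ahead on a finer scale, the adversary moves a share of that work into a gap of the current scale.

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Let $L=\lfloor1/(1024\delta)\rfloor\ge4$ and $K=2^{\lceil2H/L\rceil}$. Then $\lg K\ge2048\,\delta H\ge2048\lg L$. Let $\lambda=128L(M+1)$ and $N=\lambda(L^3K)^L$.

\emph{The instance.} We define a tree whose \emph{nodes} are intervals of ranks. The root is $\{1,\dots,N\}$. A node of depth less than $L$ is cut into $L^3$ equal \emph{zones}, and each zone into $K$ equal \emph{slots}. A zone is \emph{dead} if its number is a multiple of $L$ or if it is one of the last $L^2$ zones. The slots of the other zones are the children of the node. The nodes of depth $L$ are leaves, of size $\lambda$. The queries are the largest ranks of all dead zones and all leaves, so these intervals are the gaps.

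At most a fraction $2/L$ of the zones of a node are dead. So the nodes of each depth have total size at least $(1-2/L)^LN\ge N/16$. Every nonempty gap has size at least $\lambda$, and $L\lg K\le\lg(N/\lambda)\le2L\lg K$. Therefore
\begin{equation}\label{eq:ent}
 \tfrac1{16}NL\lg K\le\Ent\le2NL\lg K ,
\end{equation}
which gives $H/8\le h\le6H$. Suppose a deterministic algorithm always uses at most $C=\lfloor(1+\delta)\Ent\rfloor$ comparisons and at most $NL/(64B)$ I/Os. We derive a contradiction.

\emph{The adversary.} The adversary starts with an arbitrary input $\pi_0$. It answers comparisons according to its current input, which it changes from time to time. Initially only the root is \emph{open}. An element of an open node $v$ is \emph{busy} if it has been compared with another element of $v$. We maintain that an open node $v$ has at most $(1-1/L)|v|$ busy elements. As soon as it has at least $(1-1/L)|v|-1$, the node is \emph{closed}. A comparison creates at most two busy elements, so it preserves the invariant. Closing a leaf has no further effect. An inner node $v$ is closed as follows.

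Mark exactly $(1-1/L)|v|$ elements of $v$, including all busy ones. Cut the marked elements, in sorted order, into $L^3K$ equal groups. Call the first $(L^3-L^2)K$ groups \emph{regular}. An element of a regular group is \emph{early} if it has been compared with another element of its group. Let $y_v$ be the number of early elements. For a shift $j\in\{0,\dots,L-1\}$, rearrange the elements of $v$ in this way:
\begin{itemize}
\item the $g$th regular group takes the lowest ranks of slot number $jK+g$ of $v$;
\item the other marked elements take the highest ranks of $v$;
\item the unmarked elements take the remaining ranks.
\end{itemize}
The order among the marked elements is kept, and so is the order among the unmarked ones. The regular groups end in zone $L^3-L^2+j$, and the other marked elements fill exactly the last $L^2-L$ zones, so there is no overlap. Each regular group lands in a dead zone for at least one shift. The adversary chooses a shift that puts at least $y_v/L$ early elements into dead zones.

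It then opens the children of $v$. A child $w$ consists of unmarked elements and at most one regular group. So its busy elements are all early, and there are at most $(1-1/L)|w|$ of them. The invariant holds, although $w$ may have to be closed at once.

A rearrangement respects all earlier answers. It permutes the elements within an interval of ranks, and any two of them that have been compared are marked. Hence the execution is exactly the execution of the algorithm on the final input $\pi$. The set of elements of a node does not change after the node is opened, and the ranks in its dead zones do not change after it is closed. At the end all nodes have been closed, because by Lemma~\ref{lem:cert} all elements of an open node would be busy.

\emph{Few I/Os force many early elements.} Let $w$ be a node other than the root, with $b_w$ busy elements when it is opened. Between its opening and its closing, at least $(1-1/L)|w|-1-b_w$ of its elements are compared. All but $M$ of them must be loaded during this period. As $|w|\ge\lambda$, this accounts for at least $|w|/2-b_w$ element loads. Two distinct nodes have disjoint sets of elements or disjoint periods, so no load is counted twice. An I/O loads at most $B$ elements, and therefore
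\[
 \frac{NL}{64}\ \ge\ \sum_w\Bigl(\frac{|w|}2-b_w\Bigr)\ \ge\ \frac{NL}{32}-\sum_vy_v .
\]
So on the input $\pi$, at least $\sum_vy_v/L\ge N/64$ elements lie in a slot of a dead zone and are compared with another element of that slot.

\emph{There are many final inputs.} Let $\Pi$ be the set of final inputs as $\pi_0$ varies. As a permutation of ranks, the rearrangement at $v$ is determined by the shift and by the set of ranks that the unmarked elements had before it. This leaves at most
\[
 L\binom{|v|}{|v|/L}\le L\,(eL)^{|v|/L}\le L^{3|v|/L}
\]
possibilities. The inner nodes have total size at most $NL$, so there are at most $L^{3N}$ possibilities for all rearrangements together. Undoing them from the bottom of the tree upwards recovers $\pi_0$ from $\pi$. Thus $|\Pi|\ge N!/L^{3N}\ge N^N/L^{4N}$.

\emph{Conclusion.} Apply Lemma~\ref{lem:pairs} to the slots of the dead zones, with $W=N/128$. It gives
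\[
 C-\Ent\ \ge\ W\Bigl(\lg K-\lg\frac{eC}W-512\lg L\Bigr).
\]
By \eqref{eq:ent} and $C\le2\Ent$ we have $eC/W\le2^{11}L\lg K$. Since $\lg K\ge2048\lg L\ge4096$, the bracket is at least $\frac12\lg K$. Using \eqref{eq:ent} again,
\[
 \delta\Ent\ \ge\ C-\Ent\ \ge\ \frac{N\lg K}{256}\ \ge\ \frac{\Ent}{512L}\ \ge\ 2\delta\Ent,
\]
a contradiction. So the algorithm needs more than $NL/(64B)=\Omega(N/(\delta B))$ I/Os.
\end{proof}

\section{Online queries}

Online, $h$ is not known in advance. We let the fan-out grow with the work done so far.

\begin{proof}[Proof of Theorem~\ref{thm:online}(a)]
Use the pieces of Section~\ref{sec:alg} with $\tau=4$, and let $\eta=\delta/(8d)$. Maintain the sum $X$ of $n\lg k$ over all splits so far, where $n$ is the size and $k$ the fan-out of the split. The current fan-out is $k=2^s$, with $s=\max\{1,\lfloor\eta X/\Np\rfloor\}$. It never decreases. Each cell of $S$ stores the level of its piece and whether that piece is finished. For a query $r$, we split the piece that contains $r$ as long as it is unfinished and has size at least $k^d\tau^2$. We then finish it, if necessary, and report $S[r]$.

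The number $X$ equals the sum, over all ranks $x$, of the level of the piece that contains $x$. Only active pieces are split, so this level is at most $s$ plus the number of active intervals that contain $x$. Lemma~\ref{lem:active} gives $X\le\Ent+O(N)+s\Np\le\Ent+O(N)+\eta X$. Hence
\[
 X\le(1+2\eta)\Ent+O(N).
\]
Let $\Phi=1+\eta X/\Np$. We always have $s\ge\Phi/3$, so a split of size $n$ multiplies $\Phi$ by at least $1+\eta n/(3\Np)\ge2^{\eta n/(3\Np)}$. The total size of the split pieces is therefore
\[
 V\le(3\Np/\eta)\lg\Phi=O(N\lg(2+h)).
\]
By Lemmas~\ref{lem:merge} and~\ref{lem:split}, the number of comparisons is at most
\[
 X+ds\Np+O(V+N)\ \le\ (1+d\eta)X+O(V+N)\ \le\ (1+\delta/2)\Ent+O(N\lg(2+h)).
\]
For constant $\delta$, the last term is at most $\delta\Ent/2+O(N)$.

We have $4s\le8\eta h+O(1)\le\eps h/4+O(1)$, so $k^4\le\max\{m_0,2^{\eps h}\}$ for $m_0$ large enough. Under \eqref{eq:height}, the cache is thus suitable for all fan-outs used so far. The work on pieces smaller than $B$ costs $O(1)$ I/Os per query. The remaining work costs $O\bigl(\frac{V+N}B+\frac{X+sN}{B\lg M}\bigr)$ I/Os, as claimed.
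\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:online}(b)]
Let the expected number of comparisons after $q$ queries be at most $cN(1+\lg q)$, where $c\ge1$. Put $a=\lceil40c\rceil$ and $h_j=a^j$. Phase $j=0,1,\dots,\lfloor\log_ah\rfloor$ queries all multiples of $N/2^{h_j}$ that have not been queried yet. Afterwards the remaining multiples of $N/2^h$ are queried. The input is a uniformly random permutation. Phase $0$ costs at least $N/B$ I/Os, and we show that every later phase costs $\Omega(N/B)$ in expectation.

Consider phase $j+1$, and take as slots the $K=2^{h_{j+1}}$ equal gaps that exist at its end. With probability at least $1/2$, the algorithm has made at most $C=\lfloor4cNh_j\rfloor$ comparisons by the end of phase $j$. Fix its random bits and cut off its decision tree at depth $C$. Apply Lemma~\ref{lem:pairs} with no queries and $W=N/4$. The fraction of the inputs on which the first $C$ comparisons pair at least $N/2$ elements with an element of their own slot is at most
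\[
 4^CK^{-N/4}N^N/N!\ \le\ 2^{8cNh_j-10cNh_j}e^N\ \le\ (e/4)^N\ \le\ \tfrac14 .
\]
So with probability at least $1/4$, more than $N/2$ elements have not been compared within their slot when phase $j$ ends. By Lemma~\ref{lem:cert}, all of them are compared during phase $j+1$. At least $N/2-M\ge N/4$ of them must be loaded, which takes at least $N/(4B)$ I/Os.
\end{proof}

\section{Conclusion}

A deterministic cache-oblivious algorithm can solve multiple selection with optimal I/Os and a leading constant arbitrarily close to $1$ in the number of comparisons, but not with leading constant~$1$. The number of cache blocks that it needs is $\min\{B,2^{\Ent/N}\}^{\Theta(1)}$, which interpolates between single selection and sorting. Online queries cost a further factor $\Theta(\lg\lg M)$ in the worst case.

Two finer questions remain open. First, Theorems~\ref{thm:main} and~\ref{thm:tradeoff} determine the trade-off between comparisons and I/Os when the excess over $\Ent$ is at least a large constant times $N\lg(2+h)$. We do not know the trade-off for a smaller excess. Second, condition \eqref{eq:height} is tight as a condition on $M$, $B$ and $h$, and it is tight for every single instance when $M\le2^{h/2}$. On larger caches a particular instance with $\Ent_M<\Ent/2$ may need fewer blocks, and we have not characterized when this happens.

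\end{document}
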